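# Improved bounds on the typical number of increasing subsequences of a random permutation

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $S_n$ be the number of increasing subsequences, of all lengths, of a uniformly random permutation of $\{1,\dots,n\}$. Lifschitz and Pittel (1981) proved that $\ln S_n/\sqrt n$ converges in probability to a constant $a$, and that $2\ln 2\le a\le 2$. Since $\mathbb E S_n=e^{(2+o(1))\sqrt n}$, this left open whether $S_n$ typically grows at the same rate as its expectation.

We show that it does not, and determine $a$ to within $0.004$:
$$1.9808\;<\;2\sqrt{2+\sqrt5}\;\ln\frac{1+\sqrt5}{2}\;\le\;a\;<\;1.9847 .$$

We obtain explicit two-sided bounds also when a subsequence of length $k$ has weight $w^k$, for any $w>0$. They imply that for every $0<\kappa<2$ the number of increasing subsequences of length $\kappa\sqrt n$ is typically smaller than its expectation by a factor $e^{(\gamma(\kappa)+o(1))\sqrt n}$, where $\gamma(\kappa)>0$. For small $\kappa$ we have $\gamma(\kappa)=\kappa^5/48+O(\kappa^7)$.

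The proof averages the two-parameter recurrence that counts increasing subsequences against a random exponential weight. A telescoping identity gives the exact growth rate of a closely related quantity, and the bounds then follow from an inequality in one variable.

## 1 Introduction

The length $L_n$ of the longest increasing subsequence of a random permutation is very well understood. Hammersley [Ham72] showed that $L_n/\sqrt n$ converges in probability. Logan and Shepp [LS77] and Vershik and Kerov [VK77] showed that the limit is $2$, and Baik, Deift and Johansson [BDJ99] found the limiting distribution.

Much less is known about the *number* of increasing subsequences. Let $I_{n,k}$ count those of length $k$, with $I_{n,0}=1$, and let $S_n=\sum_k I_{n,k}$. Lifschitz and Pittel [LP81] found the asymptotics of the first two moments. On the exponential scale,
$$\mathbb ES_n=e^{(2+o(1))\sqrt n},\qquad \mathbb ES_n^2=e^{(2\sqrt{2+\sqrt5}+o(1))\sqrt n}.$$
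They also proved that $\ln S_n/\sqrt n$ converges in probability to a constant $a$ with $1.386\ldots=2\ln2\le a\le2$. The lower bound is the contribution of the subsets of one longest subsequence, and the upper bound is Markov's inequality. As $2\sqrt{2+\sqrt5}>4$, the second moment method does not decide whether $a=2$. We are not aware of any later improvement of either bound.

For a given length, Pinsky [Pin06, Pin07] proved that $I_{n,k}/\mathbb EI_{n,k}\to1$ in probability when $k=o(n^{2/5})$, and that this fails when $k$ has order $n^\ell$ with $\ell>4/9$. Hossein and Starr [HS23, HS24] studied higher moments of $I_{n,k}$, with a view to applying the replica method. Krabbe, Schawe and Hartmann [KSH20, KSH23] and Franz and Mulet [FM26] studied the counts numerically.

Our main result is that $1.9808<a<1.9847$ (Corollary 5.2). In particular $a\neq2$. We do not determine $a$ exactly. We also show that $I_{n,k}$ is typically exponentially smaller, in $\sqrt n$, than its expectation whenever $k/\sqrt n\to\kappa\in(0,2)$, and we find the leading term of the gap for small $\kappa$ (Theorem 6.2).

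One can view $S_n$ as the partition function of a directed polymer in a Poisson environment. For polymers on the planar lattice, Comets and Vargas [CV06] proved that the typical growth rate is strictly below that of the expectation. Lacoin [Lac10] found the order of the gap at high temperature, and Nakashima [Nak16] found its constant. These theorems suggest that $a<2$, but they concern a different model and do not locate $a$. Explicit growth rates are known for a few solvable polymers [OY01, Sep12], whose stationary distributions can be written down. We know of no such description for $S_n$.

Our method builds on the approach of Aldous and Diaconis [AD95] and Cator and Groeneboom [CG05] to the limit of $L_n/\sqrt n$. That approach uses an auxiliary Poisson process on a line, which is stationary for the dynamics of longest subsequences. We also use such a process $N(x)$, through the random weight $r^{-N(x)}$, where $r>1$ is a free parameter.

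This weight is *not* stationary for the counting problem. What replaces stationarity is the following observation. Adding a point multiplies the weighted count by $1+p$, for some random $p\in[0,1]$, so the growth rate is an integral of $\ln(1+p)$. We cannot evaluate this integral. We can, however, evaluate the corresponding integral of
$$\ln\bigl(1+(r-1)p\bigr)-\ln\bigl(1+(1-1/r)p\bigr),$$
because it telescopes. For one value of $r$, a multiple of this function lies just below $\ln(1+p)$ on all of $[0,1]$. For another, a multiple lies just above it.

### Paper organization

In Section 2 we pass from permutations to Poisson points. In Section 3 we average the resulting recurrence and express its growth rate in two ways. In Section 4 we prove the telescoping identity. In Section 5 we combine these to obtain the main bounds. In Section 6 we consider subsequences of a given length. The appendices contain two standard limiting arguments and one calculation.

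## 2 Permutations and Poisson points

For $w>0$ let
$$S_n(w)=\sum_{k\ge 0}I_{n,k}\,w^k ,$$
so that $S_n=S_n(1)$.

Let $\Pi$ be a Poisson process of intensity $1$ on $(0,\infty)^2$. Almost surely no two of its points share a coordinate. A *chain* is a finite, possibly empty, set of points of $\Pi$ that can be listed in increasing order of both coordinates. A chain of $k$ points has *weight* $w^k$.

**Definition 2.1.** $Z(x,t)$ is the total weight of the chains contained in $(0,x]\times(0,t]$. We write $Z(x,t-)$ for the total weight of those contained in $(0,x]\times(0,t)$.

The function $Z$ is at least $1$ and is nondecreasing in both arguments. The distribution of $Z(x,t)$ depends only on the area $xt$. Given that the rectangle contains $n$ points, it is the distribution of $S_n(w)$. Also,
$$\mathbb EZ(x,t)=\sum_{k\ge0}\frac{(wxt)^k}{(k!)^2}\le e^{2\sqrt{wxt}}. \tag{1}$$
Classifying nonempty chains by their last point gives the recurrence
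$$Z(x',t)=1+w\sum_{\substack{(x,y)\in\Pi\\ x\le x',\ y\le t}}Z(x,y-). \tag{2}$$

The next lemma is Hammersley's subadditivity argument. Part (ii) with $w=1$ is due to Lifschitz and Pittel [LP81]. A proof is given in Appendix A.

**Lemma 2.2.** *For every $w>0$ there is a constant $a(w)\in[0,2\sqrt w]$ such that:*

1. *for every $c>0$, we have $t^{-1}\ln Z(ct,t)\to a(w)\sqrt c$ in $L^1$ as $t\to\infty$;*
2. *$\ln S_n(w)/\sqrt n\to a(w)$ in probability as $n\to\infty$.*

Thus $a=a(1)$.

We use the *Mecke formula* [LP17, Chapter 4] twice. It states that if $P$ is a Poisson process of intensity $1$ on an open subset of $\mathbb R^d$ and $h\ge0$ is measurable, then
$$\mathbb E\sum_{x\in P}h(x,P\setminus\{x\})=\mathbb E\int h(x,P)\,dx. \tag{3}$$

## 3 Averaging the recurrence

Fix $w>0$ and $r>1$, and let $q=1/r$. Let $\Xi=\{\xi_1<\xi_2<\cdots\}$ be a Poisson process of intensity $1$ on $(0,\infty)$, independent of $\Pi$. Let $N(x)=|\Xi\cap(0,x]|$.

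**Definition 3.1.** For a nondecreasing function $z:(0,\infty)\to[1,\infty)$, let
$$W[z]=(1-q)\sum_{j\ge1}q^{j-1}z(\xi_j),\qquad p[z](x)=\frac{q^{N(x)}z(x)}{W[z]}.$$
When $z=Z(\cdot,t)$ we denote these by $W_t$ and $p_t(x)$.

The coefficients in $W[z]$ sum to $1$. More generally,
$$(1-q)\sum_{j:\ \xi_j>x}q^{j-1}=q^{N(x)}. \tag{4}$$
Since $z$ is nondecreasing, (4) gives $W[z]\ge q^{N(x)}z(x)$, that is,
$$0\le p[z](x)\le1. \tag{5}$$

We note that $\mathbb EW_t<\infty$. Indeed, take $0<\varepsilon<1-q$. By (1) and the inequality $2\sqrt{wt\xi}\le\varepsilon\xi+wt/\varepsilon$,
$$\mathbb EZ(\xi_j,t)\le e^{wt/\varepsilon}\,\mathbb Ee^{\varepsilon\xi_j}=e^{wt/\varepsilon}(1-\varepsilon)^{-j},$$
and $q/(1-\varepsilon)<1$.

We now compute the growth of $\mathbb E\ln W_t$ in two ways. The first follows the recurrence one point at a time.

**Lemma 3.2.** *For every $t>0$,*
$$\mathbb E\ln W_t=\int_0^t\mathbb E\int_0^\infty\ln\bigl(1+w\,p_y(x)\bigr)\,dx\,dy .$$

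*Proof.* Substitute (2) in the definition of $W_t$ and change the order of summation. Almost surely no $\xi_j$ is the first coordinate of a point of $\Pi$, so (4) gives
$$W_t=1+w\sum_{(x,y)\in\Pi,\ y\le t}q^{N(x)}Z(x,y-).$$
Thus $W_t$ increases only by jumps, one for each point of $\Pi$. The corresponding intervals $(W_{y-},W_y]$ are disjoint subsets of $(1,W_t]$ of total length $W_t-1$. They therefore cover $(1,W_t]$ up to a null set. Integrating $1/u$ over them gives
$$\ln W_t=\sum_{(x,y)\in\Pi,\ y\le t}\ln\left(1+w\,\frac{q^{N(x)}Z(x,y-)}{W_{y-}}\right).$$
The summand is a function of $(x,y)$, of $\Xi$, and of the points of $\Pi$ strictly below height $y$. Condition on $\Xi$ and apply (3) to $\Pi$. For each fixed $y$ there is almost surely no point at height $y$, so in the resulting integral we may replace $y-$ by $y$. ∎

The second computation identifies the values of $x$ that dominate the average.

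**Lemma 3.3.** $\displaystyle\lim_{t\to\infty}\frac{\mathbb E\ln W_t}{t}=\frac{a(w)^2}{4\ln r}.$

*Proof.* Let
$$A=\sup_{c>0}\bigl(a(w)\sqrt c-c\ln r\bigr)=\frac{a(w)^2}{4\ln r}.$$
By (5) we have $\ln W_t\ge\ln Z(ct,t)-N(ct)\ln r$ for every $c>0$. Taking expectations and using Lemma 2.2 shows that the lower limit is at least $A$.

For the upper limit, fix $\varepsilon>0$ and group the points $\xi_j$ by the interval $(i\varepsilon t,(i+1)\varepsilon t]$ that contains them. By (4),
$$W_t\le\sum_{i\ge0}X_i,\qquad X_i=q^{N(i\varepsilon t)}\,Z\bigl((i+1)\varepsilon t,\,t\bigr).$$
By independence, (1), and $\mathbb Eq^{N(x)}=e^{-(1-q)x}$,
$$\mathbb EX_i\le\exp\Bigl(t\bigl(2\sqrt{w(i+1)\varepsilon}-(1-q)i\varepsilon\bigr)\Bigr).$$
There is an $m\ge1$, independent of $t$, such that this is at most $e^{-(1-q)i\varepsilon t/2}$ for all $i\ge m$. Hence $T=\sum_{i\ge m}X_i$ satisfies $\mathbb ET\to0$ as $t\to\infty$. As $X_0\ge1$,
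$$\ln W_t\le\ln m+\max_{i<m}\ln X_i+\ln(1+T).$$
For each fixed $i$, Lemma 2.2 and the law of large numbers show that $t^{-1}\ln X_i$ converges in $L^1$ to
$$a(w)\sqrt{(i+1)\varepsilon}-i\varepsilon\ln r\;\le\;A+\varepsilon\ln r.$$
A maximum of finitely many such terms also converges in $L^1$. So the upper limit is at most $A+\varepsilon\ln r$, and $\varepsilon$ was arbitrary. ∎

## 4 A telescoping identity

Define
$$D(p)=\ln\frac{1+(r-1)p}{1+(1-q)p},\qquad 0\le p\le1 .$$
Since $r-1>1-q$, we have $D(p)\ge0$. The following lemma is the main step of the proof. Its right-hand side does not depend on $z$.

**Lemma 4.1.** *Let $z:(0,\infty)\to[1,\infty)$ be a deterministic nondecreasing function with $W[z]<\infty$ almost surely. Then*
$$\mathbb E\int_0^\infty D\bigl(p[z](x)\bigr)\,dx=\ln r .$$

*Proof.* By (3) applied to $\Xi$, the left-hand side is $\mathbb E\sum_{j\ge1}D(p^{(j)})$, where $p^{(j)}$ is the value of $p[z](\xi_j)$ computed with $\Xi\setminus\{\xi_j\}$ in place of $\Xi$. We show that this sum equals $\ln r$ whenever $W[z]<\infty$.

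Let $u_i=(1-q)q^{i-1}z(\xi_i)$, so that $W[z]=\sum_iu_i$. Removing $\xi_j$ lowers the index of every later point by one, which multiplies its term by $r$. The average after the removal is therefore
$$W^{(j)}=\sum_{i<j}u_i+r\sum_{i>j}u_i .$$
Exactly $j-1$ points remain in $(0,\xi_j]$, so
$$p^{(j)}\,W^{(j)}=q^{j-1}z(\xi_j)=\frac{u_j}{1-q}.$$
For $j\ge0$ let
$$B_j=\sum_{i\le j}u_i+r\sum_{i>j}u_i .$$
Using $r-1=r(1-q)$, we get
$$\bigl(1+(1-q)p^{(j)}\bigr)W^{(j)}=W^{(j)}+u_j=B_j,$$
$$\bigl(1+(r-1)p^{(j)}\bigr)W^{(j)}=W^{(j)}+ru_j=B_{j-1}.$$
Thus $D(p^{(j)})=\ln B_{j-1}-\ln B_j$. Finally, $B_0=rW[z]$ and $B_j\to W[z]$, so the sum telescopes to $\ln r$. ∎

## 5 Lower and upper bounds on $a(w)$

For $r>1$ let
$$\psi(r)=\frac{\sqrt r\,\ln r}{r-1}=\frac{\eta/2}{\sinh(\eta/2)},\qquad\eta=\ln r .$$
Note that $\psi(r)<1$.

**Theorem 5.1.** *Let $w>0$ and $r>1$.*

1. *If $r-1/r\ge w$, then $a(w)\ge2\sqrt w\,\psi(r)$.*
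2. *If*
$$\frac{\ln(1+w)}{w}\le\frac{r}{(r-1)^2}\,\ln\frac{r^2}{2r-1}, \tag{6}$$
*then $a(w)\le2\sqrt w\,\psi(r)$. Condition (6) holds for $r=1+w/2$.*

*In particular, for every $w>0$,*
$$2\sqrt w\;\psi\!\left(\frac{w+\sqrt{w^2+4}}2\right)\;\le\;a(w)\;\le\;2\sqrt w\;\psi\!\left(1+\frac w2\right)\;<\;2\sqrt w. \tag{7}$$

*Proof.* Let $\sigma=r-q$ and $\delta=(r-1)^2/r$. The numbers $r-1$ and $1-q$ have sum $\sigma$, and their difference and their product both equal $\delta$. Hence
$$D'(p)=\frac{\delta}{1+\sigma p+\delta p^2}.$$
Consider
$$\Delta(p)=\frac{\ln(1+wp)}{w}-\frac{D(p)}{\delta}.$$

Suppose that $\Delta\ge0$ on $[0,1]$. By (5), the integrand in Lemma 3.2 is then at least $(w/\delta)D(p_y(x))$. For each $y$, condition on $\Pi$ and apply Lemma 4.1 to $z=Z(\cdot,y)$. This is allowed because $\Pi$ and $\Xi$ are independent and $\mathbb EW_y<\infty$. We get
$$\mathbb E\ln W_t\ge t\,\frac w\delta\,\ln r .$$
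By Lemma 3.3, $a(w)^2\ge4(w/\delta)\ln^2r$, which says that $a(w)\ge2\sqrt w\,\psi(r)$. If $\Delta\le0$ on $[0,1]$, the same argument gives $a(w)\le2\sqrt w\,\psi(r)$.

It remains to find the sign of $\Delta$. We have $\Delta(0)=0$ and
$$\Delta'(p)=\frac1{1+wp}-\frac1{1+\sigma p+\delta p^2}.$$
For $p>0$ this has the sign of $\sigma-w+\delta p$.

If $\sigma\ge w$, then $\Delta$ is nondecreasing, so $\Delta\ge0$. This proves (i).

In general, $\Delta'$ can change sign only from negative to positive, so the maximum of $\Delta$ on $[0,1]$ is attained at an endpoint. Since $D(1)=\ln\frac{r^2}{2r-1}$, condition (6) says that $\Delta(1)\le0$. It therefore implies $\Delta\le0$ on $[0,1]$. If $r=1+w/2$, then $\sigma+\delta=2(r-1)=w$, so $\Delta$ is nonincreasing on $[0,1]$ and (6) holds. This proves (ii). ∎

**Corollary 5.2.** *The limit $a$ of $\ln S_n/\sqrt n$ satisfies*
$$1.98083\ldots=2\sqrt{2+\sqrt5}\,\ln\frac{1+\sqrt5}2\;\le\;a\;\le\;\frac{2\sqrt{260}}{7}\,\ln\frac{20}{13}=1.98461\ldots$$

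*Proof.* Let $w=1$. For the lower bound take $r=(1+\sqrt5)/2$. Then $r-1/r=1$ and $r/(r-1)^2=r^3=2+\sqrt5$. For the upper bound take $r=20/13$. Condition (6) holds because
$$\ln2=0.69314\ldots\;<\;0.69339\ldots=\frac{260}{49}\ln\frac{400}{351}.\qquad∎$$

The two sides of (7) are asymptotically tight at both ends of the range. Since $\psi(r)=1-\eta^2/24+O(\eta^4)$, and $\eta=w/2+O(w^2)$ on both sides,
$$a(w)=2\sqrt w-\frac{w^{5/2}}{48}+O(w^{7/2}),\qquad w\to0. \tag{8}$$
As $w\to\infty$, the lower bound is asymptotic to $2\ln w$. For the upper bound at this end we use (6) directly, rather than the choice $r=1+w/2$. For every fixed $0<\theta<1$, it holds with $r=\theta w$ once $w$ is large, and gives $a(w)\le(2/\sqrt\theta+o(1))\ln w$. Thus $a(w)\sim2\ln w$, in agreement with $L_n\sim2\sqrt n$.

## 6 Subsequences of a given length

Suppose that $k/\sqrt n\to\kappa\in(0,2)$. By Stirling's formula,
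$$\mathbb EI_{n,k}=\binom nk\frac1{k!}=e^{(2\kappa(1-\ln\kappa)+o(1))\sqrt n}.$$
The typical growth rate is the Legendre transform of $a(w)$. The proof, by a standard tilting argument, is given in Appendix B.

**Lemma 6.1.** *If $k/\sqrt n\to\kappa\in(0,2)$, then $\ln I_{n,k}/\sqrt n$ converges in probability to*
$$s(\kappa)=\min_{w>0}\bigl(a(w)-\kappa\ln w\bigr).$$

Let $\gamma(\kappa)=2\kappa(1-\ln\kappa)-s(\kappa)$.

**Theorem 6.2.** *If $k/\sqrt n\to\kappa\in(0,2)$, then*
$$\frac1{\sqrt n}\ln\frac{I_{n,k}}{\mathbb EI_{n,k}}\;\longrightarrow\;-\gamma(\kappa)$$
*in probability, and*
$$\gamma(\kappa)\ge2\kappa\bigl(1-\psi(1+\kappa^2/2)\bigr)>0 .$$
*Moreover, $\gamma(\kappa)=\kappa^5/48+O(\kappa^7)$ as $\kappa\to0$.*

*Proof.* The convergence is Lemma 6.1. Taking $w=\kappa^2$ in the definition of $s(\kappa)$ gives $\gamma(\kappa)\ge2\kappa-a(\kappa^2)$. By (7) this gives the explicit lower bound, and by (8) it gives $\gamma(\kappa)\ge\kappa^5/48-O(\kappa^7)$. The matching upper bound is verified in Appendix C. ∎

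We can also bound the number $M_n$ of *longest* increasing subsequences. The first moment gives $M_n\le e^{(4-4\ln2+o(1))\sqrt n}$ with high probability, where $4-4\ln2=1.227\ldots$. Simulations suggest that the true constant is about $0.35$ [KSH20, FM26].

**Corollary 6.3.** *With probability tending to $1$, we have $M_n\le e^{0.63\sqrt n}$.*

*Proof.* We have $M_n\le S_n(w)\,w^{-L_n}$, and $L_n/\sqrt n\to2$ in probability [LS77, VK77]. So it suffices to find $w$ with $a(w)-2\ln w<0.63$. Take $w=51$ and $r=41$. The two sides of (6) are $0.0774\ldots$ and $0.0777\ldots$, so Theorem 5.1 gives
$$a(51)-2\ln51\le\frac{\sqrt{2091}}{20}\ln41-2\ln51=0.6269\ldots\qquad∎$$

## 7 Concluding remarks

We showed that a random permutation typically has $e^{(1.98\ldots)\sqrt n}$ increasing subsequences, exponentially fewer than the expected number. The same is true at every length $\kappa\sqrt n$ with $0<\kappa<2$.

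The exact value of $a$ remains open. Lemmas 3.2, 3.3 and 4.1 are identities, so the only loss in our argument is the pointwise comparison of $\ln(1+wp)$ with a multiple of $D(p)$. Quantitative information on the distribution of $p_t(x)$ could therefore narrow the interval in Corollary 5.2. Determining the growth rate of $M_n$ is also open.

---

## Appendix A. Existence of the limit

*Proof of Lemma 2.2.* For integers $0\le i<j$, let $Y_{i,j}\ge0$ be the logarithm of the total weight of the chains in $(i,j]^2$. A chain in $(i,j]^2$ followed by a chain in $(j,\ell]^2$ is a chain, so $Y_{i,\ell}\ge Y_{i,j}+Y_{j,\ell}$. The family is stationary and ergodic under the diagonal shift, and $\mathbb EY_{0,j}\le2\sqrt w\,j$ by (1).

Under these conditions, Kingman's subadditive ergodic theorem [Kin73] states that $Y_{0,j}/j$ converges almost surely and in $L^1$ to a constant. Call it $a(w)$. It lies in $[0,2\sqrt w]$. By monotonicity, $t^{-1}\ln Z(t,t)\to a(w)$ in $L^1$ along real $t$. As $Z(ct,t)$ has the distribution of $Z(\sqrt c\,t,\sqrt c\,t)$, part (i) follows.

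For part (ii), take an infinite sequence of independent uniform points in the unit square. Its first $n$ points define a uniformly random permutation. Up to scaling, the Poisson points in a square of side $\sqrt n\pm n^{1/4}$ can be realized as an initial segment of the same sequence. The length of this segment is Poisson with mean $n\pm2n^{3/4}+\sqrt n$.

With probability tending to $1$, the first $n$ points contain the smaller configuration and are contained in the larger one. Adding points destroys no chains, so (ii) follows from (i). ∎

## Appendix B. From weights to lengths

*Proof of Lemma 6.1.* We say that an event holds *with high probability* if its probability tends to $1$.

The function $g(\beta)=a(e^\beta)$ is finite, nonnegative and convex, being a limit of convex functions. If $r-1/r=w$, then $r\ge w$, and Theorem 5.1(i) gives
$$a(w)\ge2\sqrt{\frac{r+1}{r-1}}\,\ln r\ge2\ln w .$$
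Hence $g(\beta)\ge\max(0,2\beta)$, and for $0<\kappa<2$ the minimum defining $s(\kappa)$ is attained. The function $s$ is concave, and so is continuous on $(0,2)$.

The upper bound on $I_{n,k}$ follows from $I_{n,k}\le S_n(w)w^{-k}$ and Lemma 2.2. We prove the lower bound in three steps.

*Step 1: points of differentiability.* Suppose that $g'(\beta)=\lambda$ exists, and fix $\varepsilon>0$. Consider a square of side $t$, and write $Z_\beta$ for the total weight of its chains when $w=e^\beta$. For $h>0$, the chains whose length differs from $\lambda t$ by more than $\varepsilon t$ contribute at most
$$e^{-h(\lambda+\varepsilon)t}Z_{\beta+h}+e^{h(\lambda-\varepsilon)t}Z_{\beta-h}$$
to $Z_\beta$. For small $h$ we have $g(\beta\pm h)\mp h\lambda-h\varepsilon<g(\beta)$. By Lemma 2.2, this contribution is less than $Z_\beta/2$ with high probability.

Each remaining chain has weight at most $e^{(\beta\lambda+|\beta|\varepsilon)t}$. So with high probability there are at least
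$$\exp\Bigl(t\bigl(g(\beta)-\beta\lambda-(|\beta|+1)\varepsilon\bigr)\Bigr)$$
chains whose length is within $\varepsilon t$ of $\lambda t$.

*Step 2: arbitrary lengths, approximately.* Let $\lambda\in(0,2)$, and let $\beta_0$ minimize $g(\beta)-\lambda\beta$. A convex function is differentiable outside a countable set. So there are $\beta_1<\beta_0<\beta_2$, arbitrarily close to $\beta_0$, at which the derivatives $\lambda_i=g'(\beta_i)$ exist. They satisfy $\lambda_1\le\lambda\le\lambda_2$. Write $\lambda=\tau\lambda_1+(1-\tau)\lambda_2$ with $\tau\in[0,1]$.

Place squares of sides $\tau t$ and $(1-\tau)t$ consecutively along the diagonal, omitting a square of side $0$. Apply Step 1 to them, with $\beta_1$ and $\beta_2$ respectively, and concatenate the chains. The $\lambda_i$ stay bounded as $\beta_1,\beta_2\to\beta_0$, so
$$\tau\bigl(g(\beta_1)-\beta_1\lambda_1\bigr)+(1-\tau)\bigl(g(\beta_2)-\beta_2\lambda_2\bigr)\;\longrightarrow\;g(\beta_0)-\beta_0\lambda=s(\lambda).$$
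Take $t=\sqrt n-n^{1/4}$ and use the coupling of Appendix A. It follows that for every $\varepsilon>0$, with high probability the permutation has at least $e^{(s(\lambda)-\varepsilon)\sqrt n}$ increasing subsequences whose length is within $\varepsilon\sqrt n$ of $\lambda\sqrt n$.

*Step 3: the exact length.* Apply Step 2 with $\lambda=\kappa+2\varepsilon$, where $\varepsilon<1$ is small enough that $\lambda<2$. For large $n$, all the subsequences obtained have length between $k$ and $k+4\varepsilon\sqrt n$. Each is determined by its first $k$ terms and its remaining terms. Thus, with high probability,
$$e^{(s(\kappa+2\varepsilon)-\varepsilon)\sqrt n}\;\le\;I_{n,k}\sum_{j\le4\varepsilon\sqrt n}I_{n,j}\;\le\;I_{n,k}\;S_n(\varepsilon^2)\;\varepsilon^{-8\varepsilon\sqrt n}.$$
By Lemma 2.2, $S_n(\varepsilon^2)\le e^{3\varepsilon\sqrt n}$ with high probability. Therefore, with high probability,
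$$\frac{\ln I_{n,k}}{\sqrt n}\ge s(\kappa+2\varepsilon)-4\varepsilon-8\varepsilon\ln\frac1\varepsilon .$$
The right-hand side tends to $s(\kappa)$ as $\varepsilon\to0$. ∎

## Appendix C. The upper bound on $\gamma(\kappa)$ for small $\kappa$

In the lower bound of (7) we have $2\sinh\eta=w$, so $\eta\le w/2$. Since $x/\sinh x\ge1-x^2/6$,
$$a(w)\ge2\sqrt w\left(1-\frac{w^2}{96}\right),\qquad w>0. \tag{9}$$

Let $\kappa\le1/2$ and substitute $w=\kappa^2v^2$ in the definition of $s(\kappa)$. This gives
$$\gamma(\kappa)=2\kappa\Bigl(1-\min_{v>0}H(v)\Bigr),\qquad H(v)=\frac{a(\kappa^2v^2)}{2\kappa}-\ln v .$$
By (9),
$$H(v)\ge v-\ln v-\frac{\kappa^4v^5}{96}.$$
The function $H$ is convex in $\ln v$. Also, $H(1)\le1$ and $H(2)\ge2-\ln2-\kappa^4/3>1$. Hence the minimum is attained in $(0,2]$.

On this interval, $v-\ln v\ge1+(v-1)^2/8$ and $v^5\le1+31|v-1|$. So
$$H(v)\ge1-\frac{\kappa^4}{96}+\frac{(v-1)^2}{8}-\frac{31\kappa^4}{96}|v-1|\;\ge\;1-\frac{\kappa^4}{96}-O(\kappa^8).$$
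Thus $\gamma(\kappa)\le\kappa^5/48+O(\kappa^9)$, which completes the proof of Theorem 6.2.
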